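\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,proof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PS}{\mathrm{psMTL}^{r}}
\newcommand{\FLw}{\mathrm{FL}_{w}}
\newcommand{\HA}{\mathbf{F}_{\omega^\omega}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\ld}{\backslash}
\newcommand{\cp}{\mathsf{p}}
\newcommand{\cq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bb}[1]{\mathbf{#1}}

\title{Disjunctive Axioms and Lossy Channels:\\ the Complexity of Non-Commutative MTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

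\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of $\PS$, the logic of left-continuous non-commutative t-norms: provability and deducibility are complete for the hyper-Ackermannian class $\HA$. The lower bound already holds for disjunctions of implications between products of variables. We obtain it by reading such a disjunction as a network of lossy channels, and by constructing totally ordered countermodels for the networks that do not loop. Adding linearity to the full Lambek calculus with weakening thus takes provability from PSPACE to beyond every multiply recursive bound.
\end{abstract}

\section{Introduction}

One binary operation on the real unit interval is enough to determine a logic. If the operation is associative, monotone and left-continuous, with unit $1$, then it interprets a conjunction, and its residuals interpret implication. The commutative operations of this kind give Esteva and Godo's logic MTL~\cite{EG}. Arbitrary ones give H\'ajek's logic $\PS$~\cite{Hajek,JM}. In algebra, $\PS$ is the logic of totally ordered integral residuated lattices. In proof theory, it is the full Lambek calculus with weakening, $\FLw$, extended by a rule that expresses linearity.

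\subsection*{Dropping exchange from MTL}

The logic $\PS$ is decidable, by the finite embeddability property~\cite{BvA,Horcik}, but that argument rests on Higman's lemma and does not tell us how hard the logic is. More is known about its neighbours. Provability in $\FLw$ is PSPACE-complete~\cite{HT}, while deducibility in $\FLw$ is hyper-Ackermannian-complete~\cite{GR}. The upper bound for MTL was recently lowered from hyper-Ackermannian~\cite{BLR} to Ackermannian~\cite{BGR}.

Lower bounds for logics defined by hypersequent rules have been elusive. Galatos, Greati, Ramanayake and St.~John~\cite{GGRS} carried Urquhart's analysis of relevance logic~\cite{Urquhart} over to large families of substructural logics. Their lower bounds cover only extensions by axioms in the class $\mathcal N_2$, which correspond to sequent rules, and they leave the hypersequent case open~\cite[Sec.~11.3]{GGRS}. For $\PS$ we know of no earlier lower bound beyond the coNP-hardness shared by all consistent substructural logics~\cite{HT}.

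\subsection*{Disjunctive Axioms, Channels and Losses}

Our starting point is an idea of Aschieri, Ciabattoni and Genco~\cite{ACG}, which develops a suggestion of Avron~\cite{Avron}. They read a disjunction of implications as a family of parallel processes joined by channels. In natural deduction, each channel is an \emph{inference rule} that is assumed in one branch and then discharged. They use this reading over intuitionistic logic to design concurrent $\lambda$-calculi.

We apply the reading to a logic without exchange and contraction. There an assumed formula can be used only once, at a fixed position. An assumed rule can still be used any number of times, anywhere inside a product. A finite family of channels is therefore a string rewriting system, and weakening makes it lossy. If some message can travel through the network and return to its sender, the disjunction is a theorem.

Lossy channel systems are hyper-Ackermannian~\cite{CS}, and this is the source of the lower bound in~\cite{GR}. That reduction does not transfer. A countermodel for $\PS$ must be \emph{totally} ordered, and a total order rules out the usual way of computing large numbers in the presence of losses (Example~\ref{ex:nogo}). Moreover, when there are no premises, every channel must be strictly monotone in the countermodel, so reversible steps are not available.

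\subsection*{The complexity of $\PS$: networks with totally ordered countermodels}

We overcome both difficulties and prove the following.

\medskip
\noindent\textbf{Main Theorem.} \emph{Provability in $\PS$, and deducibility from finitely many premises, are $\HA$-complete. Provability is $\HA$-hard already for formulas $\bigvee_i (v_i\ld u_i)$ in which all $u_i$ and $v_i$ are products of variables.}
\medskip

In particular, $\PS$ is not multiply recursive and is strictly harder than MTL. The lower bound extends to every semilinear knotted extension of the full Lambek calculus (Corollary~\ref{cor:knotted}). It gives no lower bound for MTL itself.

Several known techniques enter the proof. We use Bennett's method of computing, saving the result and undoing the computation~\cite{Bennett}, and we order piecewise linear maps by their outermost slope, as Chehata did~\cite{Chehata}. The group in the Appendix combines Conway's arithmetical coding of machines~\cite{Conway} with a triangular construction in the style of Kharlampovich~\cite{Kharlampovich}. Machines were first encoded in finitely presented orderable groups by Bludov and Glass~\cite{BG}; we need space bounds as well, and give a direct construction. The upper bound refines the finite models of~\cite{BvA}. As in~\cite{BGR}, it measures a bad sequence of single sequents rather than of sets of sequents.

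Sec.~\ref{sec:net} introduces the logic and its networks. Sec.~\ref{sec:mint} examines a three-channel network that produces coins forever. Sec.~\ref{sec:groups} uses these coins to turn equations of ordered groups into channels. The lower bound is proved in Sec.~\ref{sec:hard} and the upper bound in Sec.~\ref{sec:small}.

\section{Disjunctive Axioms and Networks}\label{sec:net}

Formulas are built from variables and the constants $0,1$ by the connectives $\cdot,\ld,/,\wedge,\vee$.

\begin{definition}[Chain]
A \textbf{chain} is a monoid with a total order, in which the unit $1$ is greatest and $0$ is least, together with operations $\ld$ and $/$ such that
\[ ab\le c \iff b\le a\ld c \iff a\le c/b .\]
The connectives $\wedge,\vee$ denote minimum and maximum. A formula is a \textbf{theorem} of $\PS$ if it has value $1$ under every valuation in every chain. It is \textbf{deducible} from a finite set of premises if it has value $1$ whenever they all do.
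\end{definition}

These notions agree with provability and deducibility in H\'ajek's calculus~\cite{Hajek}. The theorems are unchanged if only chains on $[0,1]$ are considered~\cite{JM}.

A word over a set of variables stands for the product of its letters, and the empty word $\varepsilon$ stands for $1$. \emph{Subword} always means scattered subword. In a chain, $v\ld u=1$ holds exactly when $v\le u$, and deleting a letter from a word cannot lower its value.

Write $u\rightsquigarrow v$ for the inference that replaces a factor $u$ of a product by $v$. The rule of~\cite{ACG} for the linearity axiom then takes the form
\[
\infer[(\mathrm{com})]{\varphi}{\infer*{\varphi}{[u\rightsquigarrow v]} & \infer*{\varphi}{[v\rightsquigarrow u]}}
\]
It is sound: under a given valuation either $u\le v$ or $v\le u$, and the inference assumed in the corresponding branch never lowers a value.

\begin{definition}[Network]
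A \textbf{network} $\Net$ over a finite alphabet $\Delta$ is a finite non-empty set of pairs of words, called \textbf{channels} and written $u\to v$. A \textbf{step} is either a transmission $xuy\Rightarrow xvy$ along a channel $u\to v$, or a loss $xay\Rightarrow xy$ of a letter $a$. The \textbf{formula of} $\Net$ is
\[ \varphi_\Net=\bigvee_{(u\to v)\in\Net} v\ld u .\]
\end{definition}

\begin{lemma}[Close the Loop!]\label{lem:loop}
If $v_0\Rightarrow^* u_0$ for some channel $u_0\to v_0$ of $\Net$, then $\varphi_\Net$ is a theorem.
\end{lemma}
\begin{proof}
Apply (com) once for each channel $u\to v$. A branch that assumes some $v\rightsquigarrow u$ has $v\le u$, and so proves the disjunct $v\ld u$. The remaining branch assumes $u\rightsquigarrow v$ for all channels. There no step lowers the value of a word. Hence $v_0\le u_0$, and this branch proves $v_0\ld u_0$.
\end{proof}

For countermodels it is convenient to reverse the order, so that longer words cost more.

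\begin{definition}[Cost Order]
A \textbf{cost order} on $\Delta^*$ is a total preorder $\preceq$ such that $\varepsilon\preceq a$ for every letter $a$, and $u\preceq v$ implies $xuy\preceq xvy$. We write $\prec$ for its strict part and $\approx$ for its equivalence. It \textbf{orients} $\Net$ if $v\prec u$ for every channel $u\to v$.
\end{definition}

\begin{lemma}[Refute!]\label{lem:refute}
If some cost order orients $\Net$, then $\varphi_\Net$ is not a theorem.
\end{lemma}
\begin{proof}
A subword of $w$ costs at most as much as $w$. By Higman's lemma, there is therefore no infinite sequence of strictly decreasing cost. Order the monoid $\Delta^*/{\approx}$ by the reverse of $\preceq$, and adjoin an absorbing least element $0$. Every non-empty subset now has a greatest element. So $a\ld c=\max\{b: ab\le c\}$ and $c/b=\max\{a:ab\le c\}$ exist, and we have a chain. Send each letter to its class. Then $u<v$ for every channel $u\to v$, and every disjunct of $\varphi_\Net$ is below $1$.
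\end{proof}

\section{Case study: the mint}\label{sec:mint}

Cost orders are well-founded, so one might expect an oriented network to have only finite runs. This is false, because a strict inequality can become an equivalence inside a context. The same phenomenon separates totally ordered monoids from totally ordered groups~\cite{CGMS}. We need an instance that also produces something.

The \textbf{mint} has the letters $\cp,\cq,\rr$, the \textbf{coin} $\cc$, and the channels
\[ \cq\rr\to\rr\cq\cc,\qquad \cq\cq\to\cp\rr,\qquad \rr\cp\to\cq\cq .\]

\begin{lemma}[Mint!]\label{lem:mint}
In the mint, $\cq\rr\cq\Rightarrow^*\cc^{N}$ for every $N$. Nevertheless the mint is oriented by a cost order $\preceq_0$ in which $\cc\prec_0\cc\cc$ and $\varepsilon\prec_0 a$ for every letter $a$.
\end{lemma}
\begin{proof}
We have
\[ \cq\rr\cq\Rightarrow\rr\cq\cc\cq\Rightarrow\rr\cq\cq\Rightarrow\rr\cp\rr\Rightarrow\cq\cq\rr\Rightarrow\cq\rr\cq\cc .\]
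Repeat this $N$ times, and then lose the first three letters.

Give $\cp,\cq,\rr$ the \emph{first weights} $0,4,6$ and the \emph{second weights} $0,1,4$. For a word $w$, let $m$ be its number of coins and let $\bar w$ be the result of erasing them. If $|\bar w|\ge3$, the \emph{key} of $w$ is a top element $\infty$. Otherwise the key is $(|\bar w|,t,m)$, where $t$ is the first weight of the first letter of $\bar w$ plus the second weight of its second letter. Missing letters contribute $0$. Let $\preceq_0$ compare keys lexicographically.

Suppose $u\preceq_0v$, and multiply both words on the same side by one letter. Multiplying by a coin clearly preserves the inequality. For the other letters there are four cases.
\begin{itemize}
\item If $|\bar v|\ge2$, the key of the second product is $\infty$.
\item If $|\bar u|<|\bar v|\le1$, the first components still decide the comparison.
\item If $\bar u=\bar v$ has length at most $1$, the coins still decide it.
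\item If $\bar u,\bar v$ are distinct letters, the second components decide it, since both weights increase strictly along $\cp,\cq,\rr$.
\end{itemize}
So $\preceq_0$ is a cost order. The three channels compare the values $8>7$, $5>4$ and $6>5$ of $t$. The remaining inequalities are immediate.
\end{proof}

\section{General case: networks from ordered groups}\label{sec:groups}

An unlimited supply of coins lets us use equations in both directions, at the price of one coin for each use. An \emph{ordered group} is a group with a total order invariant under multiplication on both sides. Direct products of ordered groups are ordered lexicographically, the first factor being the most significant.

\begin{definition}[System]
A \textbf{system} $(G,\Sigma,\Eq)$ consists of an ordered group $G$, a finite alphabet $\Sigma$ whose letters denote elements $>1$ of $G$, and a finite set $\Eq$ of equations between words over $\Sigma$ that are true in $G$. We write $\equiv$ for the congruence on $\Sigma^*$ generated by $\Eq$. We write $u\rhd v$ if $u\equiv vw$ for some word $w$.
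\end{definition}

The relation $\rhd$ is transitive, and $u\rhd v$ implies $xuy\rhd xv$. Equivalent words denote the same element of $G$. The converse may fail, since neither inverses nor cancellation are available in $\Sigma^*$.

Given a system and words $W,W'\in\Sigma^*$, let $\Net(W,W')$ be the network in Figure~\ref{fig:net}. It depends only on $\Sigma$, $\Eq$, $W$ and $W'$.

\begin{figure}[ht]
\hrule\medskip
\centering
\begin{tabular}{lll}
\textbf{Equations} & $u\cc\to v,\quad v\cc\to u$ & for $(u=v)\in\Eq$\\[2pt]
\textbf{Transport} & $a\cc\cc\to\cc a$ & for $a\in\Sigma$\\[2pt]
\textbf{Mint} & $\cq\rr\to\rr\cq\cc,\quad\cq\cq\to\cp\rr,\quad\rr\cp\to\cq\cq$ &\\[2pt]
\textbf{Return} & $W'\to W\cq\rr\cq$ &
\end{tabular}
\medskip\hrule
\caption{The network $\Net(W,W')$ over $\Sigma\cup\{\cp,\cq,\rr,\cc\}$.}\label{fig:net}
\end{figure}

\begin{proposition}[Pay!]\label{prop:pay}
If $W\equiv W'$, then the formula of $\Net(W,W')$ is a theorem. If $W<W'$ in $G$, then it is not a theorem.
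\end{proposition}
\begin{proof}
Transport gives $a\cc^{2m}\Rightarrow^*\cc^ma$, and hence $y\cc^{2^{|y|}}\Rightarrow^*\cc y$ for $y\in\Sigma^*$. If $u=v$ or $v=u$ belongs to $\Eq$, it follows that
\[ xuy\,\cc^{2^{|y|}}\Rightarrow^* xu\cc y\Rightarrow xvy .\]
Thus $W\equiv W'$ implies $W\cc^N\Rightarrow^*W'$ for some $N$. By Lemma~\ref{lem:mint}, $W\cq\rr\cq\Rightarrow^*W'$. Apply Lemma~\ref{lem:loop} to the Return channel.

Now suppose $W<W'$. Compare two words first by their values in $G$, with the four letters of the mint denoting $1$. In case of a tie, erase the letters of $\Sigma$ and compare by $\preceq_0$. Strict inequalities of $G$ survive multiplication, so this is a cost order. The Return channel is oriented by the first comparison. All other channels have equal values in $G$ on their two sides, and are oriented by $\preceq_0$. Apply Lemma~\ref{lem:refute}.
\end{proof}

\section{The Hardness Theorem}\label{sec:hard}

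We use the fast-growing functions of~\cite{Schmitz}:
\[ F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{\,n+1}(n),\qquad F_\lambda(n)=F_{\lambda[n]}(n),\]
where $(\gamma+\omega^{i+1})[n]=\gamma+\omega^i(n+1)$ and $\omega^\omega[n]=\omega^{n+1}$. Each $F_\alpha$ is increasing and satisfies $F_\alpha(n)>n$. A function is \emph{multiply recursive} if it is computable in time bounded by a finite iterate of some $F_\alpha$ with $\alpha<\omega^\omega$. The class $\HA$ consists of the problems decidable in time $F_{\omega^\omega}(p(n))$ for some multiply recursive $p$. Hardness refers to multiply recursive many-one reductions. The class $\HA$ is unaffected by elementary overhead in the running time, and it contains problems that are not multiply recursive~\cite{Schmitz}.

In view of Proposition~\ref{prop:pay}, we must make $\equiv$ simulate very long computations. The plan is to expand a short word into a huge supply of blank letters, run a machine in that space, and contract the word again. Two obstacles stand in the way.
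\begin{enumerate}
\item A total order does not allow a counter to be replaced by a much larger one without leaving a trace. Every subroutine therefore leaves garbage.
\item The garbage ties up the letters that describe the subroutine, and a multiple recursion needs those letters again for its next call.
\end{enumerate}

The first obstacle can be seen in a few lines.

\begin{example}\label{ex:nogo}
Suppose that a cost order satisfies $Aa^nB\approx A'a^{f(n)}B$ for all $n$, and that the cost of $A'a^mB$ increases strictly with $m$. Then $Aa^nB\prec A'a^{f(n)+1}B$, so totality gives $Aa^n\prec A'a^{f(n)+1}$. Multiplying by $aB$ yields $f(n+1)\le f(n)+2$.
\end{example}

We remove the garbage by running each subroutine backwards. To keep its result, we first use the space it provides to certify that a short group word equals a long power of a letter (Lemma~\ref{lem:store}). This power survives when the space is given back. We then place successive calls at different points of the real line, so that they fit into one ordered group (Lemma~\ref{lem:order}). The recursion itself is Lemma~\ref{lem:amplify}.

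In the next statement, the factor $s^N$ is borrowed and returned, and $V_w$ does not depend on $N$.

\begin{lemma}[Store!]\label{lem:store}
Let $\mathcal M$ be a Turing machine computing a partial function $f$ from strings to $\mathbb N$, and let $E$ be an elementary function. There are a system $(\Lambda,\Sigma_\Lambda,\Eq_\Lambda)$ with letters $s,z$ denoting central elements, a constant $c_0$, and words $V_w$ computable from $w$ in elementary time, with the following property. If $N\ge c_0$, $|w|\le E(N)$, and $\mathcal M$ halts on $w$ within $E(N)$ steps, then
\[ s^{|w|+c_0}\,s^N\;\equiv\; z^{f(w)}\,V_w\,s^N .\]
\end{lemma}
\begin{proof}
We encode $\mathcal M$ in an ordered solvable group, and let $s$ pay for inverse letters. The full proof is in Appendix~\ref{app}.
\end{proof}

Fix a language $\mathcal L$ decidable in time $F_{\omega^\omega}(p(n))$, where $p$ is multiply recursive and $p(n)\ge n$. Let $\mathcal M$ handle two kinds of input.
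\begin{itemize}
\item An \textbf{instance} is a tagged string $x$. The output is $0$ if $x\in\mathcal L$ and $1$ otherwise.
\item A \textbf{request} $\langle\beta,j,n\rangle$ lists in unary the $k$ coefficients of an ordinal $\beta<\omega^k$, followed by $j$ and $n$. Here $j,k\le n$ and the coefficients are at most $n+1$. The output is $m^4+n+1$, where $m=F_\beta^{\,j}(n)$.
\end{itemize}
A request has length $n^2+O(n)$. It can be answered in time elementary in $m$ by unfolding the definition of $F_\beta$. Indeed, every recursive call has argument at most $m$ and an ordinal below $\omega^k$ with coefficients at most $m+1$. So the recursion has depth at most $(m+2)^k$ and branching at most $m+1$, and $k\le m$.

Choose an increasing elementary $E$ such that the length and running time of a request are at most $E(m)$, and those of an instance $x$ are at most $E(F_{\omega^\omega}(p(|x|)))$. Fix the system and the constant $c_0$ given by Lemma~\ref{lem:store}. Finally, fix $n_0\ge\max(3,c_0)$ such that every request $w=\langle\beta,j,n\rangle$ with $n\ge n_0$ satisfies $|w|+c_0+1\le2n^2$.

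We now put a copy of $\Lambda$ at every real number, and add maps that move the copies around.

\begin{definition}[The Group $\Gamma$]
Let $H$ be the group of increasing piecewise linear bijections of $\mathbb R$ that have finitely many pieces and are the identity near $+\infty$. Put $\Gamma=(\bigoplus_{r\in\mathbb R}\Lambda)\rtimes H$. We write $[\lambda]_r$ for the copy of $\lambda$ at $r$, so that $h[\lambda]_rh^{-1}=[\lambda]_{h(r)}$.

Let $\Gamma_r$ be the subgroup of elements $\phi h$ such that $\phi$ is supported in $(-\infty,r]$ and $h$ fixes $[r,\infty)$ pointwise. Define
\[ \pi_r:\Gamma_r\to\Lambda\times\mathbb R_{>0},\qquad \pi_r(\phi h)=(\phi(r),\ \text{left slope of $h$ at $r$}). \]
Call $\gamma$ \textbf{positive} if $\gamma\in\Gamma_r$ and $\pi_r(\gamma)>1$ for some $r$.
\end{definition}

\begin{lemma}[Order!]\label{lem:order}
The positive elements make $\Gamma$ an ordered group.
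\end{lemma}
\begin{proof}
Each $\pi_r$ is a homomorphism, since the maps $h$ occurring in $\Gamma_r$ fix $r$. For $\gamma=\phi h\ne1$ there is a least $r=r(\gamma)$ with $\gamma\in\Gamma_r$. At this point either $\phi(r)\ne1$, or $h$ is linear and not the identity just to the left of $r$. So $\pi_r(\gamma)\ne1$, whereas $\pi_{r'}(\gamma)=1$ for $r'>r$. Hence exactly one of $\gamma,\gamma^{-1}$ is positive.

If $\gamma,\gamma'$ are positive and $r=\max(r(\gamma),r(\gamma'))$, then their images under $\pi_r$ are $\ge1$, and one of them is $>1$. So $\gamma\gamma'$ is positive.

Finally, let $\gamma$ be positive and $r=r(\gamma)$. For $h\in H$ we have $\pi_{h(r)}(h\gamma h^{-1})=\pi_r(\gamma)$. An element $[\lambda]_{r'}$ with $r'>r$ commutes with $\gamma$. One with $r'\le r$ lies in $\Gamma_r$, and conjugating by it only conjugates $\pi_r(\gamma)$. So all conjugates of $\gamma$ are positive.
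\end{proof}

For $k\ge1$ let $\Pi_k=\{-2,-1,0,\frac12,1,\frac32,\dots,k\}$, and abbreviate
\[ O=[s]_{-2},\qquad S=[s]_{-1},\qquad Y=[z]_{-1},\qquad Y_i=[z]_{i-1/2},\qquad Z_i=[s]_i .\]
For $0\le i\le k$ choose $L_i\in H$ that fixes $[i,\infty)$ pointwise, has left slope $2$ at $i$, and satisfies
\[ L_0(-2)=-1,\qquad\qquad L_i(-2)=-2\quad\text{and}\quad L_i(i-\tfrac12)=-1\quad(i\ge1).\]
Such maps exist by linear interpolation. Put $\overline L_i=L_i^{-1}Z_i$. One may think of $L_i$ and $\overline L_i$ as the brackets around a subroutine call, paid for by one letter $Z_i$.

Figure~\ref{fig:sys} defines a system over $\Gamma$. Its letters are positive: apply $\pi_r$ to the first two kinds, and note that $\pi_i(L_i)=(1,2)$ and $\pi_i(\overline L_i)=(s,\frac12)$. Its equations are true: (2) holds because $s,z$ are central in $\Lambda$, and (4) and (5) hold by the choice of the $L_i$.

\begin{figure}[ht]
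\hrule\medskip
\textbf{Letters} (with $r,r'\in\Pi_k$ and $0\le i\le k$)
\begin{itemize}
\item \emph{copies} $[\lambda]_r$, for $\lambda\in\Sigma_\Lambda$;
\item \emph{remainders} $[\lambda]_r[s]_{r'}^{-1}$, for $\lambda\in\{s,z\}$ and $r'<r$;
\item \emph{brackets} $L_i$ and $\overline L_i$.
\end{itemize}
\textbf{Equations}
\begin{itemize}
\item[(1)] A copy of $\Eq_\Lambda$ at each point of $\Pi_k$.
\item[(2)] Each $[s]_r$, $[z]_r$ and remainder commutes with every copy and remainder.
\item[(3)] $[\lambda]_r=[s]_{r'}\cdot\big([\lambda]_r[s]_{r'}^{-1}\big)$, for each remainder.
\item[(4)] $Z_i=L_i\overline L_i$, and $Z_j$ commutes with $L_i$ and $\overline L_i$ for $j\ge i$.
\item[(5)] $L_0O=SL_0$; for $i\ge1$, $\ L_iO=OL_i$ and $YL_i=L_iY_i$.
\end{itemize}
\hrule
\caption{The $k$-th system.}\label{fig:sys}
\end{figure}

By (2) and (3), in a word made of copies we may replace any $[s]_r$ or $[z]_r$ by $[s]_{r'}$ with $r'<r$, and move the remainder to the right end. We call this \emph{lowering}. For $\alpha=\omega^{k-1}x_k+\dots+\omega x_2+x_1$, let $Z^\alpha=Z_k^{x_k}\cdots Z_1^{x_1}$.

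The following lemma is the heart of the reduction.

\begin{lemma}[Amplify!]\label{lem:amplify}
Let $n\ge\max(k,n_0)$, and let $\alpha<\omega^k$ have all its coefficients at most $n+1$. Then, in the $k$-th system,
\[ Z^\alpha Z_0^{\,n^4}\rhd O^{F_\alpha(n)} .\]
\end{lemma}
\begin{proof}
By induction on $\alpha$, for all admissible $n$ at once. If $\alpha=0$, lower $n+1$ letters $Z_0$ to $O$.

Let $\alpha>0$, and let $i$ be least with $x_i>0$. Write $\alpha=\alpha^-+\omega^{i-1}$, so that $Z^{\alpha^-}$ contains only letters $Z_j$ with $j\ge i$. Put $\beta=\alpha^-$ if $i=1$, and $\beta=\alpha^-+\omega^{i-2}(n+1)$ otherwise. Let $m_j=F_\beta^{\,j}(n)$. Then $F_\alpha(n)$ is $m_{n+1}$ in the first case and $m_1$ in the second. As $n+2(n+1)n^2\le n^4$, it suffices to prove
\begin{equation}
U_j:=Z^\alpha Z_0^{\,n+2jn^2}\ \rhd\ O^{m_j}\qquad(0\le j\le n+1).\tag{$*$}
\end{equation}
For $j=0$, lower the $n$ letters $Z_0$. Assume $(*)$ for some $j\le n$. Put
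\[ m=m_j,\qquad w=\langle\beta,j,n\rangle,\qquad \ell=|w|+c_0,\qquad M=f(w)=m^4+n+1 .\]

\emph{Compute.} Write $U_j\equiv O^mU'$. By (4) and (5),
\[ Z_0U_j\equiv L_0U_j\overline L_0\equiv L_0O^mU'\overline L_0\equiv S^mU'',\qquad\text{where } U''=L_0U'\overline L_0 .\]

\emph{Store and undo.} Since $\ell+1\le2n^2$, lowering $\ell$ letters $Z_0$ gives $U_{j+1}\rhd S^\ell Z_0U_j$. Apply Lemma~\ref{lem:store} at the point $-1$, with $N=m$, and then read the previous equivalence backwards:
\[ S^\ell Z_0U_j\equiv S^\ell S^mU''\equiv Y^M\,[V_w]_{-1}\,S^mU''\equiv Y^M\,[V_w]_{-1}\,Z_0U_j .\]
By (2), the letters of $Z^\alpha$ can be moved past $[V_w]_{-1}Z_0$. Hence $U_{j+1}\rhd Y^MZ^\alpha$.

\emph{Call.} By (2), (4) and (5),
\[ Y^MZ^\alpha\equiv Y^ML_iZ^{\alpha^-}\overline L_i\equiv L_iY_i^MZ^{\alpha^-}\overline L_i .\]
Lower $n+1$ of the letters $Y_i$ to $Z_{i-1}$ and the other $m^4$ to $Z_0$. This gives
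\[ Y^MZ^\alpha\ \rhd\ L_iZ^{\alpha^-}Z_{i-1}^{\,n+1}Z_0^{\,m^4}\ \rhd\ L_iZ^\beta Z_0^{\,m^4}. \]
We have $\beta<\alpha$ and $m\ge n$, and the coefficients of $\beta$ are at most $m+1$. So the induction hypothesis yields $Z^\beta Z_0^{\,m^4}\rhd O^{F_\beta(m)}$. As $O$ commutes with $L_i$, we conclude that $U_{j+1}\rhd O^{m_{j+1}}$.
\end{proof}

It remains to run the machine for $\mathcal L$ in the space just obtained.

\begin{theorem}[Hardness]\label{thm:hard}
It is $\HA$-hard to decide, given a network $\Net$, whether $\varphi_\Net$ is a theorem of $\PS$.
\end{theorem}
\begin{proof}
Given $x$, let $w$ be the corresponding instance. Put
\[ k=p(|x|)+2,\qquad n=\max(k,n_0),\qquad X=Z_kZ_0^{\,n^4}. \]
By Lemma~\ref{lem:amplify}, $X\equiv O^NX'$ for some word $X'$, where
\[ N=F_{\omega^{k-1}}(n)\ge F_{\omega^{k-1}}(p(|x|))=F_{\omega^\omega}(p(|x|)) \]
and $N\ge c_0$. Let $W=[V_w]_{-2}X$ and $W'=O^{|w|+c_0}X$. Lemma~\ref{lem:store}, applied at the point $-2$, gives
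\[ W'\equiv O^{|w|+c_0}O^NX'\equiv[z]_{-2}^{f(w)}\,[V_w]_{-2}\,O^NX'\equiv[z]_{-2}^{f(w)}\,W .\]
If $x\in\mathcal L$, then $f(w)=0$ and $W\equiv W'$. Otherwise $f(w)=1$ and $W<W'$ in $\Gamma$. By Proposition~\ref{prop:pay}, the formula of $\Net(W,W')$ is a theorem exactly when $x\in\mathcal L$.

The system for $\Lambda$ is fixed, so Figures~\ref{fig:net} and~\ref{fig:sys} can be written down in time elementary in $k$. The reduction is therefore multiply recursive.
\end{proof}

\subsection*{Close relatives of the logic}

A \emph{residuated chain} is defined like a chain, but with no requirement that $1$ be greatest or $0$ least. A formula is valid in it if its value is always $\ge1$. For $m\ge1$, $n\ge0$ and $m\ne n$, the \emph{semilinear knotted logic} of $x^m\le x^n$ consists of the formulas valid in all residuated chains that satisfy this inequality. Weakening, contraction and mingle are examples.

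\begin{corollary}\label{cor:knotted}
Provability in every semilinear knotted logic is $\HA$-hard.
\end{corollary}
\begin{proof}
Add to the networks above a channel $a\to\varepsilon$ for each letter $a$. The cost order of Proposition~\ref{prop:pay} still orients them. Losses are now transmissions, so Lemma~\ref{lem:loop} holds in all residuated chains. If $m>n$, the chain of Lemma~\ref{lem:refute} satisfies $x^m\le x^n$, and we are done.

If $m<n$, use the formula $\bigvee u\ld v$ instead. The proof of Lemma~\ref{lem:loop} applies with all inequalities reversed. For the countermodel, order $\Delta^*/{\approx}$ by cost and take all its downward closed subsets, the product being the downward closure of the pointwise product. They form a residuated chain into which $\Delta^*/{\approx}$ embeds. Each of them is empty or contains the unit, so $x^m\le x^n$ holds.
\end{proof}

\section{The Small Model Property}\label{sec:small}

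For the matching upper bound we close a set of sequents under communication, one sequent at a time. We use the length function theorem for Higman's lemma, in its form that is uniform in the alphabet.

\begin{theorem}[Schmitz and Schnoebelen~\cite{SS}; see also~\cite{Schmitz}]\label{thm:length}
There is a multiply recursive function $q$ with the following property. Let $w_0,\dots,w_{L-1}$ be words over at most $n$ letters, with $|w_i|\le2^in$, such that none is a subword of a later one. Then $L\le F_{\omega^\omega}(q(n))$.
\end{theorem}

\begin{proposition}[Saturate!]\label{prop:small}
Let $\Phi$ be a finite set of formulas that contains $0,1$ and is closed under subformulas, and let $n=2|\Phi|+1$. For every valuation in a chain $A$, there is a valuation in a finite chain $B$ that orders the formulas of $\Phi$ in the same way. The size of $B$ is bounded by a fixed elementary function of $n+F_{\omega^\omega}(q(n))$.
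\end{proposition}
\begin{proof}
Take a letter $\overline\psi$ for each $\psi\in\Phi$. A \emph{sequent} $u\vdash\theta$ consists of a word $u$ in these letters and a formula $\theta\in\Phi$. It is \emph{true} if, in $A$, the product of the values of the letters of $u$ is at most the value of $\theta$. We build a set $\mathcal S$ of true sequents. It is closed under inserting letters on the left of $\vdash$, contains all true sequents with $|u|\le2$, and satisfies the following conditions whenever the displayed formulas lie in $\Phi$.
\begin{itemize}
\item[(a)] If $u\vdash\psi$ and $x\overline\psi y\vdash\theta$ are in $\mathcal S$, so is $xuy\vdash\theta$.
\item[(b)] If $x\,\overline\psi\,\overline\chi\,y\vdash\theta$ is in $\mathcal S$, so is $x\,\overline{\psi\cdot\chi}\,y\vdash\theta$.
\item[(c)] If $\overline\psi u\vdash\chi$ is in $\mathcal S$, so is $u\vdash\psi\ld\chi$. If $u\overline\psi\vdash\chi$ is in $\mathcal S$, so is $u\vdash\chi/\psi$.
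\item[(d)] If $xuy\vdash\theta$ and $x'vy'\vdash\theta'$ are in $\mathcal S$, so is $xvy\vdash\theta$ or $x'uy'\vdash\theta'$.
\end{itemize}
In each case true premises have a true conclusion. For (d), compare $u$ and $v$ in $A$.

Start from the true sequents with $|u|\le2$, and close under insertion. Suppose that the current set is generated, under insertion, by sequents of length at most $\ell$, and that some condition fails. Each of the words $x,y,u,v,x',y'$ occurs in only one premise. We can therefore shrink them to subwords, keeping the premises in the set, until their total length in each premise is at most $\ell$. The conclusions are still missing, because the set is closed under insertion, and they now have length at most $2\ell$. Add a true conclusion and close under insertion again.

The $i$-th added sequent, counting from $0$, has length at most $2^{i+2}$ and does not arise by insertion from an earlier one. Code $u\vdash\theta$ as $u$ followed by a letter for $\theta$ from a second copy of the alphabet. By Theorem~\ref{thm:length}, the process stops after $L\le F_{\omega^\omega}(q(n))$ additions. The final set $\mathcal S$ is generated by sequents of length at most $\ell=2^{L+1}$.

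Put $u\sqsubseteq v$ if, for all $x,y,\theta$, the sequent $xuy\vdash\theta$ is in $\mathcal S$ whenever $xvy\vdash\theta$ is. This preorder is compatible with concatenation and has $\varepsilon$ as a greatest element. It is total by (d). Words with the same subwords of length at most $\ell$ are equivalent, so the quotient $B$ has at most $2^{n^\ell}$ elements. The least element of $B$ is absorbing. Hence residuals exist and $B$ is a chain.

By (a), and since $\overline\psi\vdash\psi$ is in $\mathcal S$,
\begin{equation}
u\sqsubseteq\overline\psi\iff(u\vdash\psi)\in\mathcal S.\tag{$\dagger$}
\end{equation}
In particular, $\overline\psi\sqsubseteq\overline\chi$ holds exactly when $\psi\le\chi$ in $A$. Send each variable to the class of its letter. We check by induction that every $\psi\in\Phi$ is sent to the class of $\overline\psi$.
\begin{itemize}
\item The letter $\overline1$ is greatest, because $\varepsilon\vdash1$ is in $\mathcal S$. The letter $\overline0$ is least, because every sequent containing it on the left is in $\mathcal S$.
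\item The cases of $\wedge$ and $\vee$ follow from the order on the letters.
\item We have $\overline\psi\,\overline\chi\sqsubseteq\overline{\psi\cdot\chi}$ by $(\dagger)$, and the converse by (b).
\item We have $\overline\psi\,\overline{\psi\ld\chi}\sqsubseteq\overline\chi$ by $(\dagger)$. Moreover, $\overline\psi u\sqsubseteq\overline\chi$ implies $u\sqsubseteq\overline{\psi\ld\chi}$ by (c) and $(\dagger)$. The case of $/$ is symmetric.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:main}
Provability and finite deducibility in $\PS$ are $\HA$-complete.
\end{theorem}
\begin{proof}
Hardness is Theorem~\ref{thm:hard}. For membership, let $\Phi$ consist of $0$, $1$ and the subformulas of the premises and the conclusion. By Proposition~\ref{prop:small}, it suffices to try all valuations in all finite chains up to the stated size. Computing that size and carrying out the search take time elementary in $n+F_{\omega^\omega}(q(n))$.
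\end{proof}

\begin{corollary}
No multiply recursive function of the length of a formula bounds the size of its smallest countermodel in $\PS$. The same holds for the size of its shortest proof, in any sound and complete calculus whose proofs can be checked in elementary time.
\end{corollary}
\begin{proof}
Either bound would give a multiply recursive decision procedure by exhaustive search.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:store}}\label{app}

We pass from the machine to an arithmetical map, from the map to an ordered group, and from the group to a system.

\paragraph{Step 1: an arithmetical map.}
Simulate $\mathcal M$, with elementary overhead, by a counter machine with at least two states~\cite{Minsky}. It starts with a code of $w$ in its first counter. It halts with $f(w)$ in that counter and $0$ in the others. Assign distinct primes to the counters and states, with $2$ for the first counter, and let $P$ be their product. Code a configuration by the prime of its state times the powers of the counter primes given by the counter values. Let $n_w$ code the initial configuration, and let $h$ be the prime of the halting state.

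For $n\in\mathbb Z$ define a positive rational $\rho(n)$ and a bit $\delta(n)$ as follows.
\begin{itemize}
\item Suppose that exactly one state prime divides $n$, and that it is not $h$. Then $\rho(n)$ is the factor by which the next instruction multiplies the code, a zero test being read as non-divisibility by the counter prime. Put $\delta(n)=0$.
\item If $h$ is the only state prime dividing $n$, and $n$ is even, put $\rho(n)=\frac12$ and $\delta(n)=1$.
\item Otherwise put $\rho(n)=1$ and $\delta(n)=0$.
\end{itemize}
Both $\rho$ and $\delta$ depend only on $n$ modulo $P$, and $g(n)=\rho(n)n$ is an integer. If $\delta(n)=1$, then $n\ne0$, and the orbit of $n$ halves until it is odd and then stays constant. So
\[ \chi(n)=\sum_{j\ge0}\delta(g^j(n)) \]
is always finite. It satisfies $\chi(n)=\delta(n)+\chi(g(n))$ and $\chi(h)=0$.

If $\mathcal M$ halts on $w$, then the orbit of $n_w$ reaches $h$, and $\chi(n_w)=f(w)$. The number of steps needed, and the integers visited, are elementary in $|w|$ plus the running time of $\mathcal M$.

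Fix $d>0$ such that $d$ and all the numbers $d/\rho(n)$ are integer multiples of $P$. Then
\begin{equation}
g\big(n+d/\rho(n)\big)=g(n)+d .\tag{$\ddagger$}
\end{equation}

\paragraph{Step 2: an ordered group.}
Let $\mathfrak n$ be the free abelian group with the following basis, where $n$ ranges over $\mathbb Z$. The table also defines two commuting permutations $\sigma,\tau$ of the basis.
\[
\begin{array}{c|cccc|ccc|c}
\text{degree}&\multicolumn{4}{c|}{1}&\multicolumn{3}{c|}{2}&3\\
\text{element}&\bb a_n&\bb b_n&\bb x_n&\bb y_n&\bb l_n&\bb r_n&\bb e&\bb z\\\hline
\sigma&\bb a_{n+1}&\bb b_n&\bb x_{n+d}&\bb y_{n+d/\rho(n)}&\bb l_n&\bb r_{n+d}&\bb e&\bb z\\
\tau&\bb a_n&\bb b_{n+1}&\bb x_{n+P}&\bb y_{n+P}&\bb l_{n+P}&\bb r_n&\bb e&\bb z
\end{array}
\]
Define a bilinear product, beginning with
\begin{align*}
\bb a_0\bb x_n&=\bb l_n+\delta(n)\bb e,& \bb a_0\bb y_n&=\bb l_n,& \bb a_0\bb r_n&=\chi(n)\bb z,\\
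\bb x_n\bb b_0&=\bb r_n,& \bb y_n\bb b_0&=\bb r_{g(n)},& \bb l_n\bb b_0&=\chi(g(n))\bb z,\qquad \bb e\bb b_0=\bb z .
\end{align*}
For $u$ among the $\bb x_n,\bb y_n,\bb r_n$, put $\bb a_mu=\bb a_0\,\sigma^{-m}(u)$. For $u$ among the $\bb x_n,\bb y_n,\bb l_n,\bb e$, put $u\bb b_m=\tau^{-m}(u)\,\bb b_0$. All other products of basis elements are zero.

The displayed products satisfy $\tau(\bb a_0u)=\bb a_0\tau(u)$ and, by $(\ddagger)$, $\sigma(u\bb b_0)=\sigma(u)\bb b_0$. Moreover, $\sigma$ fixes every product $\bb a_mu$, and $\tau$ fixes every product $u\bb b_m$. Since $\sigma$ and $\tau$ commute, it follows that both preserve all products.

A product of three basis elements, under either bracketing, vanishes unless the factors are $\bb a_m,u,\bb b_{m'}$ with $u=\bb x_n$ or $u=\bb y_n$. To check associativity in that case, apply $\sigma^{-m}\tau^{-m'}$ and assume $m=m'=0$. Then
\[ (\bb a_0\bb x_n)\bb b_0=\big(\chi(g(n))+\delta(n)\big)\bb z=\bb a_0(\bb x_n\bb b_0),\qquad (\bb a_0\bb y_n)\bb b_0=\chi(g(n))\bb z=\bb a_0(\bb y_n\bb b_0).\]
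So $\mathfrak n$ is a graded nilpotent ring, and $U=1+\mathfrak n$ is a group.

Order the basis by the columns of the table, and by index within a column. For the $\bb y_n$, compare $n \bmod P$ first and then $n$. This order is preserved by $\sigma$ and $\tau$. Call $1+\nu$ positive if the first basis element occurring in $\nu$ has a positive coefficient. Multiplication in $U$ is addition up to terms of higher degree, and conjugation changes only such terms. So $U$ is an ordered group, and $\sigma,\tau$ preserve its order. Hence $G=U\rtimes\langle\sigma,\tau\rangle$ is an ordered group, where $\langle\sigma,\tau\rangle\cong\mathbb Z^2$ is compared first and $\sigma(1+\nu)\sigma^{-1}=1+\sigma(\nu)$, and likewise for $\tau$.

\paragraph{Step 3: derivations in the group.}
Consider the finitely many elements $\sigma$, $\tau$ and
\[ a=1+\bb a_0,\quad b=1+\bb b_0,\quad e=1+\bb e,\quad z=1+\bb z,\quad x_i=1+\bb x_i,\quad y_i=1+\bb y_i\qquad(0\le i<P), \]
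which we call generators. For $n=Pk+i$, let $x_n$ be the word $\tau^kx_i\tau^{-k}$, and define $y_n$ likewise. These words denote $1+\bb x_n$ and $1+\bb y_n$. Write $a^x$ for $x^{-1}ax$. The element $z$ is central in $G$ and greater than $1$. The following finitely many relations hold in $G$.
\begin{itemize}
\item[(R1)] $z$ commutes with all generators; $\tau$ commutes with $\sigma,a,e$; $\sigma$ commutes with $b$; and $eb=zbe$.
\item[(R2)] $\sigma x_n\sigma^{-1}=x_{n+d}$ and $\sigma y_n\sigma^{-1}=y_{n+d/\rho(n)}$, for $0\le n<P$.
\item[(R3)] $a^{x_n}=a^{y_n}e^{\delta(n)}$, for $0\le n<P$.
\item[(R4)] $y_nby_n^{-1}=x_{g(n)}bx_{g(n)}^{-1}$, for $0\le n<d/\rho(n)$.
\item[(R5)] $a^{x_h}b=b\,a^{x_h}$.
\end{itemize}
The first two are immediate. For the others, note that if $x=1+u$ with $u=\bb x_n$ or $u=\bb y_n$, then $a^x=1+\bb a_0+\bb a_0u$ and $xbx^{-1}=1+\bb b_0+u\bb b_0$. Relation (R5) uses $\chi(h)=0$.

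A \emph{move} on a group word inserts or deletes one of these relators, the inverse of one, or a pair of mutually inverse letters. Conjugating by powers of $\tau$ extends (R2) and (R3) to all $n\ge0$. Conjugating by powers of $\sigma$, and using $(\ddagger)$, then does the same for (R4). Each instance takes polynomially many moves in $n$.

Let $Q_n$ be the equation $a^{x_n}b=z^{\chi(n)}b\,a^{x_n}$, so that $Q_h$ is (R5). We derive $Q_n$ from $Q_{g(n)}$. Conjugated by $x_{g(n)}$, the latter reads $aB=z^{\chi(g(n))}Ba$, where $B=x_{g(n)}bx_{g(n)}^{-1}$. By (R4), $B=y_nby_n^{-1}$, so $a^{y_n}b=z^{\chi(g(n))}b\,a^{y_n}$. Now (R3) and (R1) give
\[ a^{x_n}b=a^{y_n}e^{\delta(n)}b=z^{\delta(n)}a^{y_n}b\,e^{\delta(n)}=z^{\chi(n)}b\,a^{y_n}e^{\delta(n)}=z^{\chi(n)}b\,a^{x_n}. \]
This uses $Q_{g(n)}$ once, and a number of further moves polynomial in $n+\chi(n)$.

Let $K_w$ be the group word $b\,a^{x_n}b^{-1}(a^{x_n})^{-1}$ with $n=n_w$. Its length $\ell_w$ is elementary in $|w|$. Under the hypotheses of the lemma, $Q_{n_w}$ lets us transform the empty word into $z^{f(w)}K_w$ by a number of moves elementary in $N$. All intermediate words therefore have length at most $E'(N)$, for a fixed elementary function $E'$.

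\paragraph{Step 4: paying for inverses.}
Let $G_0=\langle s_0\rangle\times G$, with $s_0>1$. As letters take $s_0$, $z$, and $\hat\gamma=s_0\gamma$ for each generator or inverse generator $\gamma$. They are all $>1$. Extend the hat letter by letter to group words. As equations take the commutation of $s_0$ with every letter, the equation $\hat z=zs_0$, and $\hat u=s_0^{|u|}$ for each word $u$ that a move may insert.

If a move turns $u$ into $u'$, and both have length at most $L$, then $\hat u\,s_0^{L-|u|}\equiv\hat u'\,s_0^{L-|u'|}$. By Step 3, under the hypotheses of the lemma,
\begin{equation}
s_0^{\ell_w}\,s_0^{L}\equiv z^{f(w)}\,\hat K_w\,s_0^{L}\qquad\text{for all } L\ge E'(N).\tag{$\S$}
\end{equation}

\paragraph{Step 5: absorbing the overhead.}
Let $D=\langle\kappa,\mu\mid\kappa\mu=\mu^2\kappa\rangle\cong\mathbb Z[\frac12]\rtimes\mathbb Z$. Order it by comparing the exponent of $\kappa$ first, with $\kappa,\mu>1$. Given a system over $G_j$ with a central letter $s_j$, let $G_{j+1}=\langle s_{j+1}\rangle\times D\times G_j$. Add the positive letters
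\[ s_{j+1},\quad \kappa,\quad \mu,\quad s_{j+1}\kappa^{-1},\quad s_{j+1}\mu^{-1},\quad \mu s_j^{-1}, \]
and all true equations between words of length at most $3$. The new letters commute with the old ones.

Split $s_{j+1}^{\,n}$ into $\kappa^{n-1}\mu$ followed by remainders, use $\kappa^{n-1}\mu\equiv\mu^{2^{n-1}}\kappa^{n-1}$, and split each $\mu$ into $s_j$ and a remainder. For $n\ge1$ this shows that $s_{j+1}^{\,n}$ is equivalent to $s_j^{2^{n-1}}$ followed by a word in the new letters. Let $T_j$ be the $j$-th iterate of $n\mapsto2^{n-1}$. By induction,
\[ s_j^{\,n}\equiv s_0^{T_j(n)}J_n, \]
where $J_n$ is a word whose letters commute with those of $G_0$. For fixed $j$, this word is computable from $n$ in elementary time.

Choose $j$ and $c_0\ge1$ such that $T_j(|w|+c_0)\ge\ell_w$ for all $w$, and $T_j(N)\ge E'(N)$ for all $N\ge c_0$. Let $\Lambda=G_j$ and $s=s_j$; both $s$ and $z$ are central in $\Lambda$. Put
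\[ I_w=s_0^{\,T_j(|w|+c_0)-\ell_w}\,J_{|w|+c_0},\qquad V_w=\hat K_w\,I_w .\]
The word $I_w$ commutes with $s_0$. So, under the hypotheses of the lemma, $(\S)$ gives
\[ s^{|w|+c_0}s^N\equiv s_0^{\ell_w}s_0^{T_j(N)}I_wJ_N\equiv z^{f(w)}\hat K_w\,s_0^{T_j(N)}I_wJ_N\equiv z^{f(w)}V_w\,s^N . \]
This proves the lemma.\qed

\end{document}
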